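\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Linear statistics of the Gaussian $\beta$ ensembles and the sharp error in the large-$N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean of a linear statistic of the Gaussian $\beta$ ensemble has a $1/N$ expansion whose coefficients are the smoothed densities studied by Witte and Forrester. We determine the exact order of the error for test functions of H\"older class $C^s$, for every $\beta>0$ and every $s\ge0$. It is $N^{-1-2s/3}+N^{-s-2/\beta}$, with a factor $\log N$ on the first term at an explicit discrete set of $s$. Thus the expansion holds through order $N^{-g}$ precisely when $s>\max\{3(g-1)/2,\,g-2/\beta\}$. The proof rests on an expansion of the resolvent on and near the real axis which is uniform down to the soft edge scale. We also obtain the order of the total variation distance from the density to the semi-circle law, and the bound $O(1/N)$ for the Kolmogorov distance.
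\end{abstract}

\maketitle

\section{Introduction}

Large $N$ expansions of $\beta$-ensembles are studied in probability, in the enumeration of maps and in the theory of matrix models. The basic example is the Gaussian $\beta$ ensemble, whose eigenvalue probability density function (PDF) is proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N e^{-\beta N\lambda_l^2/4}\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|^\beta .
\end{equation}
Here $\beta>0$ is fixed, and we write $\alpha=2/\beta$. Let $\rho_N$ be the eigenvalue density, normalised to unit mass, so that the linear statistic $\sum_j f(\lambda_j)$ has mean $N\int f\rho_N$. For polynomial $f$ the integral is a polynomial in $1/N$, and the smoothed signed densities $\trho_g$ are defined by
\begin{equation}\label{exp}
\int f\rho_N\,dx\sim\sum_{g\ge0}N^{-g}\langle\trho_g,f\rangle .
\end{equation}
They are distributions supported on $[-2,2]$. The first two are \cite{Jo}
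\[
\trho_0=\frac{\sqrt{4-x^2}}{2\pi},\qquad
\trho_1=(\alpha-1)\Big\{\frac{\delta(x-2)+\delta(x+2)}4-\frac1{2\pi\sqrt{4-x^2}}\Big\}.
\]
Witte and Forrester \cite{WF} computed $\trho_g$ for $g\le6$; see \cite{Ma} for results on the structure at general order. For $g\ge2$ these densities have non-integrable singularities at $\pm2$, and in \cite{WF} the coefficients in \eqref{exp} are interpreted as Hadamard finite parts when $f$ is sufficiently smooth. Our concern is how smooth $f$ must be for \eqref{exp} to be true, and how large the error then is.

For general $\beta$, Borot and Guionnet \cite{BG} established the expansion to all orders for analytic $f$. Loop equation arguments extend to smooth $f$ with an unspecified loss of derivatives; see \cite{DLP} for a recent version. For $\beta=2$, Haagerup and Thorbj{\o}rnsen \cite{HT} treated smooth $f$ using a third order differential equation for $\rho_N$. As noted by Chen, Garza-Vargas and van Handel \cite{CGH}, this costs about $3/2$ derivatives for each power of $1/N$. Their own method, which covers $\beta=1,2,4$ and polynomials in several matrices, costs about two. At the rough end of the scale, G\"otze and Tikhomirov \cite{GT} obtained the optimal Kolmogorov rate for $\beta=2$.

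We settle the question for all $\beta$ and all H\"older classes. For $s=m+s'$, with $m\in\mathbb Z_{\ge0}$ and $0<s'\le1$, let $\|f\|_s$ be the sum of the supremum norms of $f,\dots,f^{(m)}$ on $\mathbb R$ and the $s'$-H\"older seminorm of $f^{(m)}$. Let $\|f\|_0$ be the supremum norm of a measurable $f$. The terms of \eqref{exp} with $g<1+2s/3$ make sense when $\|f\|_s<\infty$, and we put
\begin{equation}\label{EN}
E_N(s)=\sup_{\|f\|_s\le1}\Big|\int f\rho_N\,dx-\sum_{0\le g<1+2s/3}N^{-g}\langle\trho_g,f\rangle\Big| ,
\end{equation}
the supremum being over real $f$. Our main result, Theorem \ref{main}, is the two-sided estimate
\begin{equation}\label{rate}
E_N(s)\asymp N^{-1-2s/3}L_N+N^{-s-2/\beta},\qquad
L_N=\begin{cases}\log N,& s=3-6/\beta\ \text{ or }\ s\in\{\frac32,\frac92,\frac{15}2,\dots\},\\ 1,&\text{otherwise}.\end{cases}
\end{equation}

The first term in \eqref{rate} is due to the eigenvalues at the soft edge. The second is due to the oscillations of $\rho_N$ in the bulk, which the smoothed densities omit. At a fixed point of the bulk and for even $\beta$, these oscillations were computed by Desrosiers and Forrester \cite{DF}. To prove \eqref{rate} we must control them uniformly down to distance $N^{-2/3}$ from the edge, and also quantify their decay away from the real axis.

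In \S2 we derive a closed linear system for the resolvent, solve it formally, and prove a stability estimate. This gives the expansion away from the support. In \S3 we construct an approximate solution near the support. In \S4 we deduce \eqref{rate} and its consequences. Throughout, $N$ is large, and the constants $c,C,\Lambda_0>0$ and those implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\beta$, $s$ and the orders of truncation.

\section{Loop equations and the expansion of the resolvent away from the support}

\subsection{A closed system}
For $\im x>0$ put $F_0=1$ and
\[
F_k(x)=\Big\langle\prod_{i=1}^k\frac1{x-\lambda_i}\Big\rangle,\qquad 1\le k\le N ,
\]
so that $F_1$ is the resolvent. The following is an instance of the differential-difference equations for Selberg correlation integrals \cite{Fo,FR,RF}.

\begin{lemma}
For $1\le k\le N$,
\begin{equation}\label{sys}
(\cL F)_k:=F_{k-1}-xF_k+\Big(1-\frac kN\Big)F_{k+1}-\frac{\alpha}{Nk}\,\partial_xF_k=0 .
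\end{equation}
\end{lemma}
\begin{proof}
Let $u_i=(x-\lambda_i)^{-1}$. Integration by parts in $\lambda_1$ gives
\[
\Big\langle u_1\cdots u_k\Big(\alpha u_1-N\lambda_1+\sum_{j\ne1}\frac2{\lambda_1-\lambda_j}\Big)\Big\rangle=0 .
\]
The first two terms give $-\alpha F_k'/k$ and $N(F_{k-1}-xF_k)$. The terms with $j\le k$ vanish by antisymmetry. Each term with $j>k$ gives $F_{k+1}$, on symmetrising and using $u_1-u_j=(\lambda_1-\lambda_j)u_1u_j$.
\end{proof}

By \eqref{sys} the $F_k$ extend to entire functions, and $\rho_N=-\pi^{-1}\im F_1$ on $\mathbb R$.

\subsection{Resolvent expansion}
Let $y=\sqrt{x^2-4}\sim x$ and $z=(x-y)/2$, so that $z+z^{-1}=x$, $z^{-1}-z=y$ and $z'=-z/y$. Substituting $F_k=z^k\sum_gN^{-g}Q_g(k,x)$ into \eqref{sys} gives $Q_0=1$ and, for $g\geq1$,
\begin{equation}\label{Qrec}
z^{-1}Q_g(k-1)-xQ_g(k)+zQ_g(k+1)=Y_g,\qquad Q_g(0)=0,
\end{equation}
where $Y_g=kzQ_{g-1}(k+1)+\alpha k^{-1}\partial_xQ_{g-1}(k)-\alpha y^{-1}Q_{g-1}(k)$.

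\begin{lemma}\label{formal}
The recursion \eqref{Qrec} has a unique solution polynomial in $k$. For $g\ge1$, both $Q_g$ and $Y_g$ are real linear combinations of monomials $k^py^{-q}z^r$ with $p,q,r\ge0$. For $Q_g$ one has $1\le p\le2g$, $p+q\le3g$ and $q+r\ge2g$. For $Y_g$ one has $p\le2g-1$, $p+q\le3g-2$ and $q+r\ge2g-1$.
\end{lemma}
\begin{proof}
Since $x=y+2z$, the operator $\partial_x$ raises $q$ by at most $2$ and $q+r$ by at least $1$. So the claim for $Q_{g-1}$ implies that for $Y_g$. The operator on the left of \eqref{Qrec} is $-y\nabla(1-zy^{-1}\Delta)$, where $\nabla$ and $\Delta$ are the backward and forward differences. Its kernel on polynomials consists of the constants. Inverting it by a terminating geometric series and one summation gives the claim for $Q_g$.
\end{proof}

Put $W_g=zQ_g(1,x)$ and $F^{[G]}_k=z^k\sum_{g<G}N^{-g}Q_g$. Then $F_0^{[G]}=1$ and
\begin{equation}\label{res}
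(\cL F^{[G]})_k=-N^{-G}z^kY_G .
\end{equation}
For example $W_0=z$ and $W_1=(\alpha-1)z/y^2$, in agreement with \cite{WF}. Each $W_g$ is odd in $x$. Near $x=2$ and for $g\ge1$ it is a real Laurent series in $y$,
\begin{equation}\label{lead}
W_g=\gamma_gy^{1-3g}+O(y^{2-3g}).
\end{equation}
Let $\trho_g=(2\pi i)^{-1}(W_g(x-i0)-W_g(x+i0))$, in the sense of distributions. As $y$ is imaginary on $(-2,2)$, in that open interval we have
\begin{equation}\label{rhog}
\trho_g=O(|y|^{1-3g})\quad(g\ \text{even}),\qquad \trho_g=O(|y|^{2-3g})\quad(g\ \text{odd}).
\end{equation}

\subsection{Stability}
Let $\omega_k^2=\prod_{j<k}(1-j/N)$. On vectors $(D_k)_{k=1}^N$, always with $D_0=0$, define
\[
\|D\|^2=\sum_k\omega_k^2|D_k|^2,\qquad \|D\|_\pm^2=\sum_kk^{\pm1}\omega_k^2|D_k|^2 .
\]
The operator $(JD)_k=D_{k-1}+(1-k/N)D_{k+1}$ is self-adjoint for $\|\cdot\|$. Its off-diagonal entries in an orthonormal basis are $\sqrt{1-k/N}\le1-k/(2N)$. Hence
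\begin{equation}\label{form}
\langle D,(2-J)D\rangle\ge\|D\|_+^2/(2N).
\end{equation}

\begin{lemma}\label{stab}
Let $D$ be holomorphic near the segment $x_0+i[\eta,\eta_0]$, where $x_0\in\mathbb R$ and $0\le\eta\le\eta_0$. Put $S=\cL D$.

{\rm(a)} We have $\|D(x_0+i\eta)\|_-\le\|D(x_0+i\eta_0)\|_-+(N/\alpha)\int_\eta^{\eta_0}\|S(x_0+i\eta')\|_+\,d\eta'$.

{\rm(b)} Let $0<\sigma\le1$, $\Lambda=N\sigma^3\ge\Lambda_0$, $\ell=1/(N\sigma)$ and $|x_0-2|+\eta_0\lesssim\sigma^2$. Put
\[
[S]=\sigma^{-1}\|S\|_++\sigma^{-2}\max_k\omega_k|S_k| .
\]
Suppose $D$ is holomorphic on the discs of radius $\ell$ centred on the segment. Suppose also that $\|D\|_-\le A_0$ on the top disc, and that $[S]\le B(\eta')$ on the disc centred at $x_0+i\eta'$, with $B$ nonincreasing. Then
\[
|D_1(x_0+i\eta)|\lesssim\sigma A,\qquad A:=A_0+B(\eta)+\ell^{-1}\int_\eta^{\eta_0}B(\eta')\,d\eta' .
\]
\end{lemma}
\begin{proof}
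Denote the running height by $h$, and put $V_j=\ell^j\partial_h^jD$ and $S^{(j)}=\ell^j\partial_h^jS$. In (a) the value of $\ell$ is immaterial. Differentiating $\cL D=S$ gives
\begin{equation}\label{Vj}
\frac{\alpha}{Nk}\,\partial_hV_j=i(J-x_0)V_j+hV_j+j\ell V_{j-1}-iS^{(j)} .
\end{equation}
Pair this with $V_j$. The real part yields
\begin{equation}\label{energy}
\frac\alpha{2N}\,\partial_h\|V_j\|_-^2\ge\frac{j\ell^2}2\,\partial_h\|V_{j-1}\|^2-\|S^{(j)}\|_+\|V_j\|_- .
\end{equation}
The case $j=0$ gives (a).

For (b), let $M_j=\sup\|V_j\|_-$ and $m_j=\sup\|V_j\|^2/(N\sigma^2)$, the suprema being over the segment, with $m_{-1}=0$. Cauchy's estimate bounds $[S^{(j)}]$, and the top value of $\|V_j\|_-$, for $j\le2$. Integrating \eqref{energy} down from the top then gives
\[
M_j^2\lesssim A^2+m_{j-1}.
\]
The imaginary part of the pairing, together with \eqref{form}, gives
\[
\|V_j\|_+^2\lesssim N\sigma^2\|V_j\|^2+N\sigma M_j(M_{j+1}+A)+\sigma^{-1}\|V_{j-1}\|\,\|V_j\| .
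\]
Since $\|V\|^2\le\|V\|_-\|V\|_+$ and $\Lambda\ge1$, it follows that
\[
m_j^2\lesssim M_j^2\big(m_j+m_{j-1}+M_j(M_{j+1}+A)\big).
\]
Starting from $M_0\lesssim A$, these inequalities give in turn $m_0\lesssim A^2$, $M_1\lesssim A$, $m_1\lesssim A^2$ and $M_2\lesssim A$.

It remains to gain the factor $\sigma$. Let $K=\lceil3/\sigma\rceil$. For $k\le2K+1$ we have $\omega_k\asymp1$ and $k/N+\ell\lesssim\sigma^2$. Moreover $\sum_{k\le2K+1}|V_j(k)|\lesssim KA$. So for $j=0,1$, equation \eqref{Vj} says that
\begin{equation}\label{second}
V_j(k+1)-2V_j(k)+V_j(k-1)=O\big(\sigma|V_{j+1}(k)|/k\big)+e_k,\qquad\sum_{k\le2K}|e_k|\lesssim\sigma A .
\end{equation}
By the Cauchy--Schwarz inequality, the sum of the absolute values of the right side over $[k,2K]$ is $O(\sigma A\sqrt{\log(4K/k)})$. The first and last thirds of $[K,2K]$ each contain a point where $|V_j|\lesssim A$. Hence the first differences of $V_j$ are $O(\sigma A)$ on $[K,2K]$.

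Summing \eqref{second} twice with $j=1$, and using $V_1(0)=0$, we get $|V_1(k)|\lesssim\sigma Ak\sqrt{\log(4K/k)}$. With this bound, the right side of \eqref{second} for $j=0$ has absolute sum $O(\sigma A)$ over $[1,2K]$. So every first difference of $V_0$ in this range is $O(\sigma A)$, including $V_0(1)-V_0(0)=D_1$.
\end{proof}

\subsection{Estimates away from the support}
Write $d(x)$ for the distance from $x$ to $[-2,2]$.

\begin{theorem}\label{away}
Let $G\ge2$ and $\im x\ge0$.

{\rm(a)} If $|x|\ge3$ then $\|F-F^{[G]}\|_-\lesssim N^{1-G}|x|^{1-2G}$. If $|x|\le4$, $|y|\asymp\sigma$, $\Lambda=N\sigma^3\ge1$ and $d(x)\gtrsim\sigma^2\Lambda^{-1/3}$, then $\|F-F^{[G]}\|_-\lesssim\Lambda^{1-G/3}$.

{\rm(b)} For real $x=\pm(2+\sigma^2)$ with $\sigma\le1$ and $\Lambda=N\sigma^3\ge\Lambda_0$, we have $\rho_N(x)\lesssim\sigma\Lambda^{-G}$.

{\rm(c)} For fixed $C$, the mass of $\rho_N$ within distance $CN^{-2/3}$ of $\pm2$ is $O(1/N)$.
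\end{theorem}
\begin{proof}
For $|x|\ge3$, Lemma \ref{formal} and \eqref{res} give $\|\cL F^{[G]}\|_+\lesssim N^{-G}|x|^{-2G}$. For bounded $x$ they give
\[
|(\cL F^{[G]})_k|\lesssim N^{-G}|y|^{2-3G}(1+k|y|)^{2G-1}|z|^k .
\]
Writing $x=2\cosh\zeta$ and $z=e^{-\zeta}$ shows that $|z|\le e^{-cd(x)/|y|}$. Therefore
\[
\|\cL F^{[G]}\|_+\lesssim|y|\,\big(|y|/(Nd(x)^2)\big)^G .
\]
Apply Lemma \ref{stab}(a) from $x$ to $x+i\infty$, where $F-F^{[G]}$ tends to zero. In the second case of (a), at height $h$ above $x$ we have $|y|^2\lesssim\sigma^2+h$ and $d\gtrsim\sigma^2\Lambda^{-1/3}+h$. So the range $h\le\sigma^2$ contributes $O(\Lambda^{1-G/3})$, and the rest contributes $O(\Lambda^{1-G})$. This proves (a).

Now apply Lemma \ref{stab}(b) to $F-F^{[G']}$, with $G'$ large and $\eta_0=\sigma^2$. For $x_0=2+\sigma^2$ and $\eta=0$ we obtain (b), since the $W_g$ are real there. For $x_0=2$ and $\eta=\eta_0$, with $\Lambda$ a large constant, we obtain $\im F_1(2+i\sigma^2)=O(\sigma)$. This gives (c).
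\end{proof}

\begin{remark}\label{poly}
Letting $x\to i\infty$ in (a) shows that \eqref{exp} is a terminating identity for polynomial $f$. So the $\trho_g$ defined above are the smoothed densities of \cite{WF}.
\end{remark}

\section{Expansion of the resolvent and the density near the support}

For $x_0=2\cos\theta$ with $0<\theta<\pi$, put
\[
\sigma=\sin\theta,\qquad\Lambda=N\sigma^3,\qquad\ell=1/(N\sigma),\qquad\eta_0=\sigma^2\Lambda^{-1/3}.
\]
We continue $y$ and $z$ from the upper half plane, so that $y(x_0)=2i\sigma$ and $z(x_0)=e^{-i\theta}$. With principal powers, define
\[
\cE(x)=z^{2N}e^{Nxy/2},\qquad\gamma(x)=i\,\Gamma(1+\alpha)(yz)^{1-\alpha}(-Ny^2)^{-\alpha}.
\]
Then $\cE'=Ny\cE$. For $x=x_0+i\eta$ with $0\le\eta\le\eta_0$ and $\Lambda$ large, we have $|\cE|\le e^{-N\sigma\eta}$ and $|\gamma|\asymp\sigma\Lambda^{-\alpha}$.

\begin{theorem}\label{near}
Let $G\ge1$ and $\epsilon=\frac12\min(1,\alpha)$. Uniformly for $\Lambda\ge\Lambda_0$ and $x=x_0+i\eta$ with $0\le\eta\le\eta_0$,
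\begin{equation}\label{nearF}
F_1(x)-\sum_{g<G}N^{-g}W_g(x)=\gamma\cE+O\big(\sigma\Lambda^{-\alpha-\epsilon}e^{-cN\sigma\eta}+\sigma\Lambda^{-G}\big).
\end{equation}
In particular, with $\Phi=N(2\theta-\sin2\theta)+(1-\alpha)(\theta-\pi/2)$,
\begin{equation}\label{nearrho}
\rho_N(x_0)=\sum_{g<G}N^{-g}\trho_g(x_0)-\frac{2\sigma}\pi\,\frac{\Gamma(1+\alpha)}{(8\Lambda)^{\alpha}}\cos\Phi+O\big(\sigma\Lambda^{-\alpha-\epsilon}+\sigma\Lambda^{-G}\big).
\end{equation}
\end{theorem}

\begin{remark}
The oscillatory term in \eqref{nearrho} agrees with that found in \cite{DF} for even $\beta$ and fixed $x_0$.
\end{remark}

The proof occupies the rest of this section. By the symmetry $x\mapsto-\bar x$ we may take $b:=\cos\theta\ge0$. Let $\cD$ be a disc $|x-x_0|<c\sigma^2$, whose radius we may reduce finitely many times. Let $\cN\subset\cD$ be the union of the discs of radius $\ell$ centred on $x_0+i[0,\eta_0]$, and write $\eta=\im x$. We use the variables
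\[
t=k\sigma,\qquad\mu=k/N,\qquad\nu=1-\mu,\qquad\tau=t/\Lambda=\mu/\sigma^2 .
\]
Fix a large integer $M$. A constant $C$ in an exponent of $\Lambda$ does not depend on $M$.

\subsection{Contour integral solutions}
We adapt the classical integral for the Hermite polynomials, which solve the recurrence in \eqref{sys} when $\alpha=0$. Put
\[
\varphi(w,x)=\tfrac12(w^2-z^{-2})-x(w-z^{-1})+\log(wz),\qquad
I_k[u]=\frac1i\sqrt{\frac N{2\pi}}\int w^{-k}e^{N\varphi}u(w,x)\,dw ,
\]
the path having fixed endpoints. Then $w\varphi_w=(w-z)(w-z^{-1})$, $\varphi_x=z^{-1}-w$ and $e^{N\varphi(z,x)}=\cE$. Write $Uu=(wu_w)_w+\alpha u_x$. Two integrations by parts give
\begin{equation}\label{ibp}
Nk(\cL I[u])_k=\frac1i\sqrt{\frac N{2\pi}}\Big[w^{-k}e^{N\varphi}(ku+wu_w)\Big]
-I_k\Big[N(w-z^{-1})\big((w-z)u_w-\alpha u\big)+Uu\Big].
\end{equation}

We take $u=\sum_{j<M}N^{-j}u_j$ on the convex set $\{|w-b|<4\sigma,\ \im w>-0.97\sigma\}$. This set contains $z^{-1}$ and is at distance $\gtrsim\sigma$ from $z$. Start with
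\[
u_0=(yz)^{1/2}\big((w-z)/y\big)^\alpha .
\]
At $w=z^{-1}$ we have $(w\partial_wu_0)_w/u_0=\alpha/y+\alpha(\alpha-1)/(zy^2)$ and $\partial_x\log u_0=(z-\alpha/z)/y^2$. So $Uu_0$ vanishes there. Given $u_j$ with $Uu_j=0$ at $w=z^{-1}$, put
\[
u_{j+1}=u_0\Big(\kappa_j(x)-\int_{1/z}^w\frac{Uu_j}{u_0\,(w'-z^{-1})(w'-z)}\,dw'\Big).
\]
The condition $Uu_{j+1}=0$ at $w=z^{-1}$ prescribes $\kappa_j'$, and we take $\kappa_j(x_0)=0$. Cauchy's estimates, on slightly shrinking domains, give $u_j/u_0=O(\sigma^{-3j})$. With this $u$, the last term of \eqref{ibp} reduces to $-N^{1-M}I_k[Uu_{M-1}]$.

The saddle points of $\varphi-\mu\log w$ are
\[
w_\pm=x/2\pm\sqrt{x^2/4-1+\mu},
\]
which reduce to $z^{\mp1}$ at $\mu=0$. Denote the critical values by $\psi_\pm(\mu,x)$. Then $\partial_\mu\psi_\pm=-\log w_\pm$ and $\partial_x\psi_\pm=z^{-1}-w_\pm$.

To choose paths, write $w=b+d+ip$ and $q=p^2-\sigma^2+\mu$, with $|d|\le\sigma$, $|p|\le2\sigma$ and $0\le\tau\le3$. Stirling's formula gives, at $x=x_0$,
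\[
\omega_k|w^{-k}e^{N\varphi}|\lesssim\Big(\frac N{N-k+1}\Big)^{1/4}e^{NH},\qquad
H=d^2-\tfrac12\Big(|w|^2-\nu-\nu\log\frac{|w|^2}\nu\Big).
\]
The prefactor is $O(1)$ for $\tau\le0.9$, and is $O(\Lambda^{1/4})$ throughout. The bracket in $H$ is at least $(|w|^2-\nu)^2/(2m)$, where $m=1+C\sigma\ge\max(|w|^2,\nu)$. Since $|w|^2-\nu=q+2bd+d^2$, we get
\[
H\le-(q^2+4bdq)/(4m)+C\sigma d^2 .
\]
Take the path $d=\delta b\sigma\max\{-1,\min\{1,10q/\sigma^2\}\}$, with $\delta>0$ a small constant. On it the last term is absorbed, and
\begin{equation}\label{H}
H\le-cq^2(1+b^2/\sigma)\le-cq^2/\sigma .
\end{equation}

Let $I_k^+$ be the integral $I_k[u]$ from $b(1-\delta\sigma)$ to $b(1+\delta\sigma)+2i\sigma$. Let $I_k^-$ be the integral from $b(1+\delta\sigma)-0.95i\sigma$ to $b(1-\delta\sigma)$. The path above joins the required endpoints, and has $|q|\ge\sigma^2/10$ there, in the following ranges:
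\[
I^+:\ 0\le\tau\le0.9,\qquad I^-:\ 0.2\le\tau\le0.9,\qquad I^++I^-:\ 0.2\le\tau\le3 .
\]
For $x\in\cN$ we have
\begin{equation}\label{shift}
N\re\big(\varphi(w,x)-\varphi(w,x_0)\big)=-N\eta(\sigma-p)+O\big(1+N\sigma|\eta|\Lambda^{-1/3}\big)=O(\Lambda^{2/3}).
\end{equation}
So the boundary terms in \eqref{ibp}, multiplied by $\omega_k$, are $O(\sigma^{-2}e^{-c\Lambda})$.

Under $w=b+\sigma v$ and $x=x_0+\sigma^2X$, the exponent $N(\varphi-\mu\log w)$ has $v$-derivative $\Lambda(v^2+1-\tau-Xw)/w$. Apart from the factor $\Lambda$, this depends continuously on $\sigma\in[0,1]$ near the saddles, which are simple for $\tau\le0.9$ and small $X$. By \eqref{H}, each of $I^\pm$ is dominated by its one saddle. Thus Laplace's method \cite[Ch.~4]{Ol} applies to $I^\pm$ with large parameter $\Lambda$. It is uniform in $\sigma$, in $x\in\cD$, and for $\tau$ in a small complex neighbourhood of the stated ranges. In particular $I_0^+=1+O(1/\Lambda)$. Define
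\[
F_k^+=I_k^+/I_0^+\quad(0\le\tau\le\tfrac34),\qquad F^0_k=(I_k^++I_k^-)/I_0^+\quad(\tfrac14\le\tau\le3).
\]

\begin{lemma}\label{outer}
Let $x\in\cN$.

{\rm(a)} $\omega_k|F_k^+|\lesssim e^{-c\eta t/\sigma^2}$ and $\omega_k|F_k^0|\lesssim\Lambda^Ce^{-cN\sigma\eta}$. For $\tau\le3/4$, $\omega_k|e^{N\psi_-}|\lesssim e^{-cN\sigma\eta}$.

{\rm(b)} $\omega_k(\cL F^+)_k$ and $\omega_k(\cL F^0)_k$ are $O(\sigma^2\Lambda^{C-M})$.

{\rm(c)} For $t\le\Lambda^{2/5}$, $F_k^+-F_k^{[M]}=O\big(|z|^k\Lambda^{-M}t(1+t)^{2M-1}\big)$.
\end{lemma}
\begin{proof}
(a) At $x_0$ we have $\omega_k|e^{N\psi_\pm}|\lesssim1$, as $H=0$ at the saddles. On $\cN$, $\partial_x\psi_+$ has modulus $O(\mu/\sigma)$ and imaginary part $\gtrsim\mu/\sigma$. Likewise $\partial_x\psi_-$ has modulus $O(\sigma)$ and imaginary part $\gtrsim\sigma$. This bounds $e^{N\psi_\pm}$, and hence $F^+$. For $F^0$, use \eqref{H} and \eqref{shift} on the part $p\le0.95\sigma$ of the path. On the remaining part $q\ge\sigma^2/10$, and the integrand is exponentially small in $\Lambda$.

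(b) The same bounds apply with amplitude $Uu_{M-1}$. So \eqref{ibp} gives $\omega_kNk(\cL I)_k=O(\sigma^{-2}\Lambda^{C-M})$ for $I=I^+$ and for $I=I^++I^-$. At $k=0$ this reads $\partial_xI_0^+=O(\sigma^{-2}\Lambda^{C-M})$. Division by $I_0^+$ therefore preserves the bound, which proves (b) for $t\ge1$. The function $Nk(\cL F^+)_k$ is holomorphic for $|k|\le2/\sigma$, obeys the same bound there, and vanishes at $k=0$ because $F_0^+=1$. The Schwarz lemma gives (b) for $t\le1$.

(c) Apply Laplace's method at $w=z^{-1}$, treating $(wz)^{-k}$ as part of the amplitude. Each $v$-derivative of this factor costs $O(1+|t|)$, while its growth is absorbed by the Gaussian since $|t|\le\Lambda^{1/2}$. We get
\[
z^{-k}F_k^+=\sum_{g<M}N^{-g}\tilde Q_g(k,x)+O\big(\Lambda^{-M}(1+|t|)^{2M}\big),
\]
with $\tilde Q_g$ polynomial in $k$ and independent of $N$. For fixed $x_0$ and $k$, \eqref{ibp} gives $\cL F^+=O(N^{-M})$. Together with $F_0^+=1$, this shows that the $\tilde Q_g$ satisfy \eqref{Qrec}. So $\tilde Q_g=Q_g$ by Lemma \ref{formal}. The remainder vanishes at $k=0$, and the Schwarz lemma supplies the factor $t$.
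\end{proof}

\subsection{Continuation of the lower saddle to $k=0$}
As $k\to0$ the saddle $w_-$ meets the singularity of $u$ at $w=z$. We therefore continue $I^-$ by solving transport equations in $k$.

Let $\Sigma^m$ be the class of functions $A(t,x)$ on $t_0\le t\le3\Lambda/4$ which are smooth in $t$, holomorphic in $x\in\cD$, and satisfy $\partial_t^jA=O(t^{m-j})$ for each $j$. Here $t_0$ is a constant which we may increase finitely many times. By Cauchy's estimate, $\sigma^2\partial_x$ preserves $\Sigma^m$.

Put $\cM A=\sigma^{-2}e^{-N\psi_-}\cL(e^{N\psi_-}A)$. Explicitly,
\[
\sigma^2\cM A=w_-e^{r_-}A(t-\sigma)+w_+e^{r_+}A(t+\sigma)-xA-\frac\alpha k(z^{-1}-w_-)A-\frac\alpha{Nk}\partial_xA ,
\]
where $r_\pm=[2Nw_-(w_+-w_-)]^{-1}+O(\sigma^3/\Lambda^2)$ are holomorphic in $\tau$ and $x$. Taylor's formula and $w_++w_-=x$ give $\cM=\cT+\cR$, where $\cR:\Sigma^m\to\Sigma^{m-2}$ and
\[
\cT=\frac{w_+-w_-}\sigma\,\partial_t+\frac x{2N\sigma^2w_-(w_+-w_-)}-\frac{\alpha(z^{-1}-w_-)}{\sigma t}.
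\]
Since $\mu=(w_--z)(w_--z^{-1})$, the first term of $\cT$ equals $-(N\sigma^2)^{-1}\partial/\partial w_-$. It follows that $\cT a_0=0$ for
\[
a_0=(yz)^{1/2}(1-w_+/w_-)^{-1/2}\Big(\frac{w_--z}y\Big)^\alpha=B(\tau,x)\,a_\infty,\qquad
a_\infty=iz\Big(\frac{-k}{Ny^2}\Big)^\alpha .
\]
Here $B$ is holomorphic in $\tau$, $|B|\asymp1$ and $B(0,x)=1$.

The function $a_0$ is the leading term of Laplace's method for $I^-$. Thus on $1/4\le\tau\le3/4$, the amplitude $A^L=e^{-N\psi_-}I^-/I_0^+$ satisfies
\begin{equation}\label{AL}
A^L-a_0\in\Lambda^{-1}\Sigma^0,\qquad\cM A^L\in\Lambda^{C-M}\Sigma^0 .
\end{equation}
The second statement comes from \eqref{ibp}, and the derivative bounds come from holomorphy in $\tau$.

For small $k$, the equation for a multiple of $\cE$ is approximately
\begin{equation}\label{coul}
C_{k-1}-xC_k+C_{k+1}=\alpha yC_k/k .
\end{equation}
Its solution with $C_0=0$ and $C_1=1$ has the generating function
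\[
h(\xi)=\sum_kC_k\xi^k=\xi(1-\xi z)^{\alpha-1}(1-\xi/z)^{-\alpha-1},
\]
because $\xi\partial_\xi[(\xi+\xi^{-1}-x)h]=\alpha yh$. For bounded $t$, \eqref{coul} and Gronwall's inequality give $C_k=O(k)$.

Deform Cauchy's integral for $C_k$ into loops around the radial cuts from $z$ and $z^{-1}$ to infinity. Each loop integral solves \eqref{coul}, by integration by parts. Substitute $\xi=z^{\pm1}e^{\sigma v}$. The other singularity then stays at distance $\gtrsim1$ from the positive $v$-axis, so Watson's lemma applies uniformly in $\sigma$. It gives
\begin{equation}\label{jost}
C_k=z^{-k}A^{\rm in}+z^kA^{\rm out},\qquad
A^{\rm in}\in\frac{z(yz)^{\alpha-1}k^\alpha}{\Gamma(1+\alpha)}(1+\Sigma^{-1}),\qquad A^{\rm out}\in\sigma^{-1}\Sigma^{-\alpha}.
\end{equation}
The definition of $\gamma$ was chosen so that $\gamma A^{\rm in}=a_\infty+e$ with $e\in\Lambda^{-\alpha}\Sigma^{\alpha-1}$.

\begin{lemma}\label{inner}
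There is an amplitude $A$, equal to $A^L$ for $\tau\ge0.65$, such that
\[
A-B\gamma A^{\rm in}\in\Lambda^{-\alpha-1/2}\Sigma^{\alpha-1/2},\qquad\cM A=O\big(\Lambda^{-\alpha-1/2}t^{-2}+\Lambda^{C-M}\big).
\]
\end{lemma}
\begin{proof}
Let $\cM_\infty$ be obtained from $\cM$ by setting $w_\pm=z^{\mp1}$ and $r_\pm=0$, and dropping $\partial_x$. Then $\cM_\infty A^{\rm in}=0$ by \eqref{coul}. Write $\cM_\infty=\cT_\infty+\cR_\infty$ with $\cT_\infty=(y/\sigma)(\partial_t-\alpha/t)$, so that $\cT_\infty a_\infty=0$.

Since $w_\pm-z^{\mp1}=O(\sigma t/\Lambda)$ and $\partial_tB=O(1/\Lambda)$, the explicit formulas show that
\[
\cM B-B\cM_\infty:\Sigma^m\to\Lambda^{-1}\Sigma^m,\qquad\cR B-B\cR_\infty:\Sigma^m\to\Lambda^{-1}\Sigma^{m-1}.
\]
Hence, modulo $\Lambda^{-\alpha-1}\Sigma^{\alpha-1}$,
\[
\cM(B\gamma A^{\rm in})=\cR(Ba_\infty)+\cM(Be)\equiv B\cM_\infty(a_\infty+e)=0 .
\]

Let $\chi(\tau)$ be smooth, zero for $\tau\le0.4$ and one for $\tau\ge0.5$. Put $A^{(1)}=\chi A^L+(1-\chi)B\gamma A^{\rm in}$. By \eqref{AL}, $\cM A^{(1)}=R+O(\Lambda^{C-M})$, where $R$ vanishes for $\tau\ge0.6$ and
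\[
R\in\Lambda^{-\alpha-1}\Sigma^{\alpha-1}\subset\Lambda^{-\alpha-1/2}\Sigma^{\alpha-3/2}.
\]
For any $R\in\Lambda^{-\alpha-1/2}\Sigma^{\alpha-1-n}$ with $n\ge1/2$, the function
\[
a=a_0\int_t^{3\Lambda/4}\frac{\sigma R}{(w_+-w_-)a_0}\,dt'
\]
lies in $\Lambda^{-\alpha-1/2}\Sigma^{\alpha-n}$ and solves $\cT a=-R$. Adding $a$ to the amplitude replaces $R$ by $\cR a$, and so $n$ by $n+1$. Each step extends the support by at most $1$ in $t$. Finitely many steps give the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{near}}
Let $\chi_1(t)$ be smooth, zero for $t\le t_0+2$ and one for $t\ge t_0+3$. With $L=\Lambda^{1/2}$, put
\[
F_k^-=\chi_1(t)\Big\{e^{N\psi_-}A+\big(1-\chi_1(t/L)\big)\gamma\cE z^kA^{\rm out}\Big\}+\big(1-\chi_1(t)\big)\gamma\cE C_k .
\]
We estimate $\omega_k(\cL F^-)_k$ on $\cN$, in units of $\sigma^2e^{-cN\sigma\eta}$. Note that if $f_k$ solves \eqref{coul}, then
\begin{equation}\label{slow}
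\cL(\cE f)_k=-\cE\big(\mu f_{k+1}+\alpha(Nk)^{-1}\partial_xf_k\big).
\end{equation}

For $t\le t_0+4$ we have $e^{N\psi_-}=\cE z^{-k}(1+O(1/\Lambda))$. By \eqref{jost} and Lemma \ref{inner}, $F_k^-$ differs from $\gamma\cE C_k$ by $\chi_1\cE z^{-k}$ times an element of $\Lambda^{-\alpha-1/2}\Sigma^0$. With \eqref{slow} and $C_k=O(k)$, the residual is $O(\Lambda^{-\alpha-1/2})$.

For $t\ge t_0+4$, the first term in braces leaves $O(\Lambda^{-\alpha-1/2}t^{-2}+\Lambda^{C-M})$, by Lemmas \ref{outer}(a) and \ref{inner}. The second leaves $O(\Lambda^{-\alpha-1}t^{1-\alpha})$ for $t\lesssim L$, by \eqref{slow}. Its cut-off adds $O(\Lambda^{-\alpha}L^{-\alpha-1})$ for $t\asymp L$.

Now define $\hat F=F^++F^-$ for $\tau\le0.7$, and $\hat F=F^0$ for $\tau\ge0.65$. The definitions agree on the overlap. Cut $\hat F$ off smoothly over $2\le\tau\le3$, so far as this range meets $k\le N$. There $q\ge\sigma^2$ on the whole path, so $\omega_kF^0_k=O(e^{-c\Lambda})$.

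This last cut-off leaves a residual $O(\sigma^2e^{-c\Lambda})$. Indeed, its second difference is $O(\sigma^2)$. Its first difference is $O(\sigma)$ and multiplies $F^0_{k-1}-\nu F^0_{k+1}$, whose integrand has the extra factor $w-\nu/w$, which is $O(\sigma)$ for small $\sigma$.

Put $D=F-\hat F$, so that $D_0=0$. The sum defining $\sigma^{-2}\|S\|_+^2$ is a Riemann sum for $\int t\,|\omega_kS_k/\sigma^2|^2dt$. The bounds above and Lemma \ref{outer}(b) therefore give
\[
[\cL D]\lesssim\Lambda^{-\alpha-\epsilon}e^{-cN\sigma\eta}+\Lambda^{C-M}\qquad\text{on }\cN .
\]

On the top disc, $|z|^k\le e^{-ct\Lambda^{-1/3}}$ and $e^{-cN\sigma\eta}\lesssim e^{-c\Lambda^{2/3}}$. So $F^-$ and $F^0$ are negligible there, and so are $F^+$ and $F^{[M]}$ for $t\ge\Lambda^{2/5}$. Lemma \ref{outer}(c) handles $t\le\Lambda^{2/5}$, giving $\|\hat F-F^{[M]}\|_-\lesssim\Lambda^{C-M/3}$. By Theorem \ref{away}(a), $\|D\|_-$ obeys the same bound on this disc.

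Lemma \ref{stab}(b) now yields
\[
|D_1|\lesssim\sigma\big(\Lambda^{-\alpha-\epsilon}e^{-cN\sigma\eta}+\Lambda^{C-M/3}\big).
\]
Finally, $\hat F_1=F_1^++\gamma\cE=F_1^{[M]}+\gamma\cE+O(\sigma\Lambda^{-M})$ by Lemma \ref{outer}(c). Take $M$ large, and discard the terms with $G\le g<M$ by \eqref{lead}. This proves \eqref{nearF}. At $x_0$ we have $\gamma\cE=2i\sigma\Gamma(1+\alpha)(8\Lambda)^{-\alpha}e^{-i\Phi}$, which gives \eqref{nearrho}. \qed

\section{Linear statistics of finite smoothness}

\subsection{The sharp error}
Let $\|f\|_s\le1$, and write $\delta(x)=\big||x|-2\big|$. For $s>0$, let $P$ be the polynomial of degree at most $2m+1$ which agrees with $f$ to order $m$ at $\pm2$. For $s=0$, let $P=0$. Then $r=f-P$ satisfies $r^{(j)}=O(\delta^{s-j})$ for $j\le m$ and $|x|\le3$. By \eqref{rhog}, for $g<1+2s/3$ the integral in
\[
\langle\trho_g,f\rangle=\langle\trho_g,P\rangle+\int_{-2}^2r(x)\trho_g(x)\,dx
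\]
converges absolutely. This is the finite part prescription of \cite{WF}. The derivatives of delta functions in $\trho_g$ have order at most $3(g-1)/2<s$, so they annihilate $r$.

\begin{theorem}\label{main}
For every $\beta>0$ and $s\ge0$, the error \eqref{EN} satisfies
\[
E_N(s)\asymp N^{-1-2s/3}L_N+N^{-s-2/\beta}\qquad(N\to\infty),
\]
where $L_N=\log N$ if $s=3-6/\beta$ or $s\in\{\frac32,\frac92,\frac{15}2,\dots\}$, and $L_N=1$ otherwise.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Write $\varrho=N^{-1-2s/3}$ and take $G$ large. By Remark \ref{poly}, the error for $P$ is $O(\varrho)$. Let $\delta_0$ be a large constant multiple of $N^{-2/3}$. By a smooth partition of unity, split $r$ into an edge part supported in $\delta\le2\delta_0$, an exterior part, and interior parts supported where $\delta\asymp2^j\delta_0$, $j\ge0$.

The edge part is $O(\delta_0^s)$, so its integral against $\rho_N$ is $O(\varrho)$ by Theorem \ref{away}(c). Its integral against $N^{-g}\trho_g$, for $g<1+2s/3$, is $O(N^{-g}\delta_0^{s+3(1-g)/2})=O(\varrho)$. The exterior part contributes $O(\varrho)$ by Theorem \ref{away}(a),(b).

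In the interior, the error is the integral against
\[
\sum_{1+2s/3\le g<G}N^{-g}\trho_g-\frac1\pi\im R,\qquad R=F_1-\sum_{g<G}N^{-g}W_g .
\]
By \eqref{rhog}, each term of the first sum contributes $O(\varrho)$, unless $g=1+2s/3$ is even, when it contributes $O(\varrho\log N)$. This exception occurs exactly for $s\in\{\frac32,\frac92,\dots\}$.

For $R$, Theorem \ref{near} gives
\begin{equation}\label{Rb}
|R(x_0+i\eta)|\lesssim\sigma\big(\Lambda^{-\alpha}e^{-cN\sigma\eta}+\Lambda^{-G}\big),\qquad0\le\eta\le\eta_0 .
\end{equation}
Let $u$ be one interior part, supported where $\delta\asymp\sigma^2$. Then $\|u\|_s\lesssim1$ and $u^{(j)}=O(\sigma^{2(s-j)})$. We claim that
\begin{equation}\label{piece}
\Big|\int uR\,dx\Big|\lesssim\sigma^3\Lambda^{-\alpha}(N\sigma)^{-s}+\sigma^{3+2s}\Lambda^{-G}
=\varrho\,\big(\Lambda^{1-\alpha-s/3}+\Lambda^{1+2s/3-G}\big).
\end{equation}
For $s=0$ this is immediate. For $s>0$ we use an almost analytic extension, as in \cite{Dy}. Let $\phi\in C_c^\infty$ have integral one and vanishing moments of orders $1,\dots,m+1$. Put $\phi_\eta=\eta^{-1}\phi(\cdot/\eta)$ and
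\[
\tilde u(x+i\eta)=\sum_{j\le m}\frac{(i\eta)^j}{j!}\,(u^{(j)}*\phi_\eta)(x).
\]
Taylor's theorem gives $\bar\partial\tilde u=O(\eta^{s-1})$, and $\tilde u=O(\sigma^{2s})$ for $\eta\lesssim\sigma^2$. Cut $\tilde u$ off smoothly at heights $\eta\asymp c\eta_0$, where $R=O(\sigma\Lambda^{-G})$. Stokes' formula and \eqref{Rb} then give \eqref{piece}, since the support has width $O(\sigma^2)$.

The values of $\Lambda$ in \eqref{piece} form a geometric progression from a constant to order $N$. The sum is therefore $O(\varrho+N^{-s-\alpha})$, except when $s=3(1-\alpha)$, in which case it is $O(\varrho\log N)$.

\emph{Lower bound from the edge.} Let $f$ be $(x-2)_+^s$ times a nonnegative smooth cut-off equal to one on $[1,3]$. For $s=0$, read the power as an indicator function. All the coefficients $\langle\trho_g,f\rangle$ in \eqref{EN} vanish, and
\[
\int f\rho_N\ge\varrho\,\Pr\big(2+N^{-2/3}\le\lambda_{\max}\le3\big).
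\]
By \cite{RRV}, $N^{2/3}(\lambda_{\max}-2)$ converges in law to the Tracy--Widom $\beta$ distribution, whose support is unbounded above. Hence $E_N(s)\gtrsim\varrho$.

\emph{Lower bound from the bulk.} Let $\chi\ge0$ be supported in $\{|x|\le2-N^{-1/3}\}$ and equal to one for $|x|\le2-2N^{-1/3}$, with $\chi^{(j)}=O(N^{j/3})$. Put
\[
f=\chi\,(N\sigma)^{-s}\cos\Phi ,
\]
with $\sigma$ and $\Phi$ regarded as functions of $x$. On the support, $\Lambda\gtrsim N^{1/2}$ and $|\Phi'|\asymp N\sigma$. Each derivative of $f$ costs $O(N\sigma)$, so $\|f\|_s\lesssim1$.

Each integration by parts in $\int f\trho_g$ gains a factor $O(1/\Lambda)$. So these integrals are smaller than any power of $1/N$, and likewise $\cos^2\Phi$ may be replaced by $1/2$ below. By \eqref{nearrho} with $G$ large,
\[
E_N(s)\gtrsim N^{-s-\alpha}\int\chi\,\sigma^{1-3\alpha-s}\,dx .
\]
The integral is $\gtrsim1$. It is of order $\log N$ when $s=3(1-\alpha)$, and in that case $N^{-s-\alpha}=\varrho$.

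\emph{The remaining logarithms.} Let $g=1+2s/3$ be even. We may assume $s>3(1-\alpha)$, since otherwise the previous step suffices. Take for $f$ the function $(2-x)_+^s$, cut off smoothly away from $2$. The proof of the upper bound, with \eqref{lead}, shows that the error for $f$ has modulus $c|\gamma_g|\varrho\log N+O(\varrho)$. It remains to check that $\gamma_g\ne0$.

Let $p_j=\sum_i(\sqrt N\lambda_i)^j$, with $p_0=N$, and let $\Pi=p_{j_1}\cdots p_{j_l}$. Integration by parts gives the loop equation
\[
\langle p_{n+2}\Pi\rangle=\sum_{a=0}^n\langle p_ap_{n-a}\Pi\rangle+(\alpha-1)(n+1)\langle p_n\Pi\rangle+\alpha\sum_{i=1}^lj_i\langle p_{n+j_i}\Pi/p_{j_i}\rangle,\qquad n\ge-1 .
\]
By induction, $\langle p_{2n}\rangle$ is a polynomial in $N$, $\alpha-1$ and $\alpha$ with nonnegative coefficients. It is homogeneous of degree $n+1$ when these are given the weights $1,1,2$. For even $g$, the coefficient of $N^{n+1-g}$ involves only even powers of $\alpha-1$. It is therefore at least $\alpha^{g/2}$ times its value at $\alpha=1$.

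This coefficient is that of $x^{-2n-1}$ in $W_g$. At $\alpha=1$ we have $\gamma_g>0$, by the recurrence in \cite[Prop.~4.5]{HT}, which is recalled in \cite[\S4.1]{WF}. So the coefficient is $\gtrsim4^nn^{(3g-3)/2}$ for large $n$, at $\alpha=1$ and hence for every $\alpha>0$. If $\gamma_g$ vanished, \eqref{lead} would make it $O(4^nn^{(3g-4)/2})$. Thus $\gamma_g\ne0$.
\end{proof}

\subsection{Consequences}
Comparing exponents in Theorem \ref{main} gives the smoothness required at each order.

\begin{corollary}
For an integer $g\ge1$, we have $E_N(s)=o(N^{-g})$ if and only if
\[
s>\max\{3(g-1)/2,\ g-2/\beta\}.
\]
\end{corollary}

\begin{remark}
The $1/N$ correction is thus valid for every positive H\"older exponent when $\beta\le2$, but requires $s>1-2/\beta$ when $\beta>2$. The $1/N^2$ term requires $s>3/2$ when $\beta\le4$, and $s>2-2/\beta$ when $\beta>4$. For $g\ge3$ the threshold does not depend on $\beta$. In particular, the expansion through $N^{-6}$ computed in \cite{WF} holds on $C^s$ exactly when $s>15/2$.
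\end{remark}

\begin{corollary}
For every $\beta>0$,
\[
\int|\rho_N-\trho_0|\,dx\asymp\begin{cases}N^{-1},&\beta<2,\\N^{-1}\log N,&\beta=2,\\N^{-2/\beta},&\beta>2,\end{cases}
\qquad\qquad
\sup_{a\in\mathbb R}\Big|\int_a^\infty(\rho_N-\trho_0)\,dx\Big|=O(1/N).
\]
\end{corollary}
\begin{proof}
The first statement is the case $s=0$ of Theorem \ref{main}. In its proof, every contribution except that of $R$ is $O(1/N)$. So for the second statement it suffices to bound $\int_a^{2-\delta_0}R\,dx$ for $|a|\le2-\delta_0$. Move the path up to the curve $\eta=\eta_0(x_0)$. By \eqref{Rb}, the two vertical sides contribute $O(\sigma\Lambda^{-\alpha}\ell+\sigma^3\Lambda^{-G})=O(1/N)$. The curve contributes $O(\int\sigma\Lambda^{-G}dx)=O(1/N)$.
\end{proof}

\begin{remark}
For $\beta=2$ the bound on the Kolmogorov distance is that of \cite{GT}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} G.~Borot and A.~Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, \emph{Comm. Math. Phys.} 317 (2013), 447--483.
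\bibitem{CGH} C.-F.~Chen, J.~Garza-Vargas and R.~van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.
\bibitem{DF} P.~Desrosiers and P.J.~Forrester, Hermite and Laguerre $\beta$-ensembles: asymptotic corrections to the eigenvalue density, \emph{Nuclear Phys. B} 743 (2006), 307--332.
\bibitem{DLP} C.~Dworaczek Guera, G.~Lambert and L.~Peilen, Mesoscopic transition for $\beta$-ensembles at intermediary temperature, arXiv:2609.25301.
\bibitem{Dy} E.M.~Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.
\bibitem{Fo} P.J.~Forrester, Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system, \emph{J. Stat. Phys.} 72 (1993), 39--50.
\bibitem{FR} P.J.~Forrester and E.M.~Rains, A Fuchsian matrix differential equation for Selberg correlation integrals, \emph{Comm. Math. Phys.} 309 (2012), 771--792.
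\bibitem{GT} F.~G\"otze and A.~Tikhomirov, The rate of convergence for spectra of GUE and LUE matrix ensembles, \emph{Cent. Eur. J. Math.} 3 (2005), 666--704.
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, Asymptotic expansions for the Gaussian unitary ensemble, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 15 (2012), 1250003.
\bibitem{Jo} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.
\bibitem{Ma} O.~Marchal, Elements of proof for conjectures of Witte and Forrester about the combinatorial structure of Gaussian beta ensembles, arXiv:1405.1182.
\bibitem{Ol} F.W.J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{RF} A.A.~Rahman and P.J.~Forrester, Linear differential equations for the resolvents of the classical matrix ensembles, arXiv:1908.04963.
\bibitem{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.
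\bibitem{WF} N.S.~Witte and P.J.~Forrester, Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities, \emph{J. Math. Phys.} 55 (2014), 083302.
\end{thebibliography}

\end{document}
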